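\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Asymptotic analysis of optimal routing to two non-identical servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a dispatcher who assigns Poisson arrivals to two exponential servers with separate queues and different speeds, so as to minimize the mean delay. Hajek proved in 1984 that the optimal policy is given by a monotone switching curve, but the shape of this curve has remained unknown. We determine it up to a vanishing error. When the slow queue holds $n$ customers, the optimal decision switches at length $\kappa n-\delta\log n+\gamma+o(1)$ of the fast queue. The constants $\kappa$ and $\delta$ are explicit and come from a common tangent of two convex sets. The logarithmic term is absent in light traffic and present in heavy traffic. It follows that, when the speeds differ, shortest expected delay routing is optimal at no load.
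\end{abstract}

\section{Introduction}

In this paper we study the optimal way to route customers to two parallel queues whose servers work at different speeds. This is the simplest load balancing problem with heterogeneous servers, and its optimal policy has so far been described only qualitatively.

Specifically, customers arrive in a Poisson stream of rate $\lambda>0$. Server $k\in\{1,2\}$ has an unlimited queue and independent exponential service times of rate $\mu_k$, where $0<\mu_1\le\mu_2$. A dispatcher observes the queue lengths $q_1$ and $q_2$, customers in service included, and irrevocably assigns each arrival to a queue. The aim is to minimize the long-run average of $q_1+q_2$ or, by Little's law, the mean delay. We write $\mu=\mu_1+\mu_2$ and assume that
\begin{equation}
\rho:=\lambda/\mu<1 .
\end{equation}

For $\mu_1=\mu_2$ it is optimal to join the shortest queue \cite{Weber,Winston}. For general rates, Hajek \cite{Hajek} showed that there is an optimal policy that uses queue~1 exactly when $q_2$ exceeds a nondecreasing function of $q_1$, called the \emph{switching curve}. His argument does not locate the curve. The curve can be approximated numerically on a finite region \cite{HRS}, but finding the optimal policy is still listed as an open problem, see e.g.\ \cite{vKSSW}. A common substitute is shortest expected delay (SED) routing, which selects the queue with the smaller value of $(q_k+1)/\mu_k$ and thus switches on a line of slope $\mu_2/\mu_1$.

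The difficulty is that near the switching curve the two decisions have almost the same cost. The relative value function grows quadratically in the queue lengths, whereas the difference that determines the decision is, as we will see, exponentially small. We therefore work with this difference directly. It satisfies a closed equation that is linear on each side of the curve. We combine solutions from the two sides into exact solutions with a straight switching line, and we trap the true difference between two of these. This yields the switching curve up to $o(1)$ for all values of the rates. The slope and the logarithmic term are explicit. For the constant term we prove existence but have no closed form.

The paper is structured as follows. Section~\ref{sec:eq} derives the equation for the cost difference. Section~\ref{sec:contribution} reviews earlier results and describes ours, and Section~\ref{sec:num} gives numerical values. The proof occupies Section~\ref{sec:proof}, which ends with the main theorem. We conclude in Section~\ref{sec:conclusion}.

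\section{Optimality equations}\label{sec:eq}

We scale time so that $\lambda+\mu_1+\mu_2=1$ and use the uniformized chain on $\Q=\mathbb{N}_0^2$. Let $e_1,e_2$ be the unit vectors and $|q|=|q_1|+|q_2|$. The letters $C$ and $c$ denote positive constants that may change from line to line. Our starting point is the following known result.

\begin{theorem}[Hajek \cite{Hajek}]\label{thm:hajek}
There are a constant $g$ and a nondecreasing function $h$ on $\Q$, with $0\le h(q)\le C(1+|q|)^2$, such that
\begin{equation}\label{eq:acoe}
g+h(q)=|q|+\lambda\min_{k=1,2}h(q+e_k)+\sum_{k=1}^2\mu_k\,h\bigl((q-e_k)^+\bigr),\qquad q\in\Q .
\end{equation}
The constant $g$ is the minimal average cost, and it is attained by routing to a queue that achieves the minimum in \eqref{eq:acoe}. With $D(q):=h(q+e_1)-h(q+e_2)$ we have, for all $q\in\Q$,
\begin{gather}
h(q+e_1+e_2)-h(q+e_2)\ge h(q+e_1)-h(q),\label{eq:super}\\
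D(q+e_2)\le D(q)\le D(q+e_1).\label{eq:mono}
\end{gather}
\end{theorem}

The inequalities are propagated by value iteration, see also \cite{Koole}. The function $h$ can be obtained as a limit of differences of discounted value functions \cite{Sennott}, and the quadratic bound is the cost of emptying the system under a stable random split. We fix such an $h$. Queue~1 is preferred where $D<0$ and queue~2 where $D>0$.

Let $\partial\Q$ consist of the points $(-1,j)$ and $(i,-1)$ with $i,j\ge0$. We extend $D$ to $\partial\Q$ by
\[
D(-1,j):=h(0,j)-h(0,j+1),\qquad D(i,-1):=h(i+1,0)-h(i,0).
\]

\begin{lemma}\label{lem:D}\hspace*{1em}
\begin{enumerate}
\item For $q\in\Q$,
\begin{equation}\label{eq:D}
D(q)=\lambda\min\{D(q+e_1),0\}+\lambda\max\{D(q+e_2),0\}+\mu_1D(q-e_1)+\mu_2D(q-e_2).
\end{equation}
\item We have $|D(q)|\le C(1+|q|)$ on $\Q\cup\partial\Q$. Moreover, $D(-1,j)\le-1$ and $D(i,-1)\ge1$.
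\item If $\lambda>\mu_1$, then $D(-1,j)/j\to-1/(\mu-\lambda)$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtract \eqref{eq:acoe} at $q+e_2$ from \eqref{eq:acoe} at $q+e_1$, and measure both minima from $h(q+e_1+e_2)$.

(ii) By \eqref{eq:super} and \eqref{eq:mono}, $h$ is convex in each coordinate. Its quadratic growth then gives $h(q+e_k)-h(q)\le C(1+|q|)$. Subtracting \eqref{eq:acoe} at $q$ from \eqref{eq:acoe} at $q+e_k$ and using that $h$ is nondecreasing gives $h(q+e_k)-h(q)\ge1$.

(iii) Start the chain $Q_m$ in $(0,j)$ and let $n=\lfloor j/(\mu-\lambda)\rfloor$. Under any policy,
\[
h(0,j)\le\E\sum_{m<n}(|Q_m|-g)+\E h(Q_n),
\]
with equality for a policy that achieves the minimum in \eqref{eq:acoe}. Since always $\E|Q_m|\ge j-m(\mu-\lambda)$, we obtain $h(0,j)\ge j^2/(2(\mu-\lambda))-Cj$.

For the upper bound, send each arrival to queue~1 with probability $\mu_1/\lambda$. The queues are then reflected random walks with drifts $0$ and $\lambda-\mu$. Doob's inequality and the Lipschitz property of the reflection map give $\E\max_{m\le n}|Q_m-(0,j-m(\mu-\lambda))|^2\le Cj$. Hence $h(0,j)\le j^2/(2(\mu-\lambda))+Cj^{3/2}$. So $h(0,j)\sim j^2/(2(\mu-\lambda))$, and convexity in $j$ gives the claim for the increments.
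\end{proof}

Let $D_1=\max\{-D,0\}$ and $D_2=\max\{D,0\}$, and define
\[
T_kf(q):=\lambda f(q+e_k)+\mu_1f(q-e_1)+\mu_2f(q-e_2),\qquad k=1,2 .
\]
Equation \eqref{eq:D} reads $D_2-D_1=T_2D_2-T_1D_1$. Taking positive and negative parts yields
\begin{equation}\label{eq:phases}
D_k=T_kD_k-\Gamma\quad\text{on }\Q,\qquad \Gamma:=\min\{T_1D_1,T_2D_2\}\ge0 .
\end{equation}
Thus each $D_k$ satisfies a linear equation with an error term $\Gamma$, and this term is the same for $k=1$ and $k=2$.

\section{Earlier work on the switching curve and our contribution}\label{sec:contribution}

After the monotonicity result of \cite{Hajek}, Xu and Chen \cite{XuChen} asked whether the curve levels off at a finite queue length. They showed that it does for discounted and unequal holding costs, and that it does not for equal holding costs or under the average cost criterion. For our model this says that the curve is unbounded. To the best of our knowledge, not even its order of growth has been established.

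A second line of work considers heavy traffic. SED is asymptotically optimal as $\rho\uparrow1$ \cite{Foschini}, but so are threshold policies with very different switching curves \cite{KellyLaws,TehWard}. This limit therefore does not identify the curve. In other networks, large deviations arguments have been used to study logarithmic switching curves close to an axis \cite{GHR,Meyn}. The curve in our model lies in the interior of the quadrant.

A third line of work proposes explicit rules, for instance by one step of policy improvement \cite{Krishnan} or by Whittle indices \cite{Argon}. These rules are heuristics. Numerical approximations of the optimal policy are given in \cite{HRS}.

\textbf{Our contribution.} The product form $e^{-\theta\cdot q}$ is invariant under $T_k$ if and only if $\theta$ solves the kernel equation $\Phi_k(\theta)=1$, where
\[
\Phi_k(\theta):=\lambda e^{-\theta_k}+\mu_1e^{\theta_1}+\mu_2e^{\theta_2}.
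\]
For $r>0$ put
\begin{equation}\label{eq:I}
\begin{aligned}
I_1(r)&:=\max\{\theta_1+r\theta_2:\ \Phi_1(\theta)\le1,\ \theta_2\le0\},\\
I_2(r)&:=\max\{\theta_1+r\theta_2:\ \Phi_2(\theta)\le1,\ \theta_1\le0\}.
\end{aligned}
\end{equation}
Let $\kappa$ be the unique solution of $I_1(\kappa)=I_2(\kappa)$. Let $a$ and $b$ be the maximizers in $I_1(\kappa)$ and $I_2(\kappa)$, and let $\alpha:=b_2-a_2>0$. Geometrically, $a$ and $b$ are the points where a common tangent touches the two convex sets in \eqref{eq:I}. Define
\begin{equation}\label{eq:cases}
\beta:=\begin{cases}
0,&\kappa(\lambda-\mu_1)<\mu_2\quad\text{(case I)},\\
3/2,&\kappa(\lambda-\mu_1)=\mu_2\quad\text{(case II)},\\
5/2,&\kappa(\lambda-\mu_1)>\mu_2\quad\text{(case III)}.
\end{cases}
\end{equation}
We prove in Theorem~\ref{thm:main} that there is a constant $\gamma$ such that the optimal decision switches at
\begin{equation}\label{eq:result}
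q_2=\kappa q_1-\frac{\beta}{\alpha}\log q_1+\gamma+o(1),\qquad q_1\to\infty .
\end{equation}
Case I holds when $\lambda\le\mu_1$. If the servers differ, case III holds when $\lambda\ge2\mu_1$, and in particular in heavy traffic.

The proof borrows three ideas. Using one kernel equation for each side of a switching line, and combining solutions from both sides so that their errors on the line cancel, comes from the compensation approach for equilibrium distributions. See \cite{AWZ} for the diagonal and \cite{SAKL} for a slanted line. Locating a front by matching an exact wave with a linear problem at an intermediate distance follows the proof of Bramson's correction \cite{Bramson} for the Fisher--KPP equation in \cite{NRR}. The final comparison is a quantitative version of the sliding method \cite{BN}.

\section{Numerical results}\label{sec:num}

The constants in \eqref{eq:result} other than $\gamma$ follow from a scalar equation. By Lemma~\ref{lem:slope} below,
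\[
e^{b_1}=\frac{t}{\mu_1},\qquad e^{b_2}=\frac{1+(\kappa-1)t}{2\mu_2},\qquad\text{where }(1-t)^2=\kappa^2t^2+4\lambda\mu_2,\quad 0<t<1 .
\]
In cases II and III we have $a=(\log(\lambda/\mu_1),0)$. In case I,
\[
e^{a_1}=\frac{1-(\kappa-1)v}{2\mu_1},\qquad e^{a_2}=\frac{\kappa v}{\mu_2},\qquad\text{where }(1-\kappa v)^2=v^2+4\lambda\mu_1,\quad 0<v<1/\kappa .
\]
It remains to solve $a_1+\kappa a_2=b_1+\kappa b_2$. Table~\ref{tbl} lists rounded values for $\mu_2=2\mu_1$, for which SED has slope $2$. The optimal slope is not monotone in the load. These values are not used in the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$\rho$&$1/10$&$1/3$&$1/2$&$2/3$&$9/10$\\\hline
case&I&I&I&III&III\\
$\kappa$&2.15&2.46&2.63&2.71&2.51\\
$\beta/\alpha$&0&0&0&5.94&4.73
\end{tabular}
\caption{Slope and logarithmic coefficient of the optimal switching curve for $\mu_2=2\mu_1$.}\label{tbl}
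\end{table}

\section{Locating the switching curve}\label{sec:proof}

\subsection{Outline}

Section~\ref{sub:prelim} establishes the properties of $\kappa$, $a$ and $b$ and introduces the random walks that we use. In Section~\ref{sub:wave} we construct exact solutions of \eqref{eq:D} that change sign on a line of slope $\kappa$. Section~\ref{sub:rough} shows that the switching curve stays within logarithmic distance of such a line. This is enough to find the asymptotics of $D$ at distance $q_1^{1/4}$ from the line, which we state in Section~\ref{sub:outer}. In Section~\ref{sub:conv} we use these asymptotics as boundary data and slide the exact solutions against $D$.

\subsection{Preliminary results}\label{sub:prelim}

\begin{lemma}\label{lem:slope}\hspace*{1em}
\begin{enumerate}
\item The equation $I_1(\kappa)=I_2(\kappa)$ has a unique solution $\kappa>0$, and $\kappa\ge1$. The maximizers $a$ and $b$ are unique, $\Phi_1(a)=\Phi_2(b)=1$, and $a_1>0\ge a_2$, $b_2>0>b_1$.
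\item The gradient $\nabla\Phi_2(b)$ is a positive multiple of $(1,\kappa)$. In cases I and II so is $\nabla\Phi_1(a)$.
\item In case I we have $a_2<0$. In cases II and III we have $a=(\log(\lambda/\mu_1),0)$ and $\nabla\Phi_1(a)=(\lambda-\mu_1,\mu_2)$.
\item Let $\mu_1<\mu_2$. In cases I and II we have $\kappa>\mu_2/\mu_1$ and $\lambda<2\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets in \eqref{eq:I} are closed, contain the origin and are bounded above in each coordinate. So the maxima are attained, and $I_1,I_2$ are nonnegative, convex and continuous. A maximizer in $I_k$ satisfies $\Phi_k=1$, since otherwise $\theta_k$ could be increased. It is unique because $\Phi_k$ is strictly convex.

The sign constraints show that $I_1(r)$ is nonincreasing and $I_2(r)/r$ is nondecreasing. From $\nabla\Phi_1(0)=(\mu_1-\lambda,\mu_2)$ and $\nabla\Phi_2(0)=(\mu_1,\mu_2-\lambda)$ we see that both functions are positive at $r=\mu_2/\mu_1$. Also $I_2(r)\le r\log(1/\mu_2)\to0$ as $r\downarrow0$. Hence $I_1-I_2$ has exactly one zero $\kappa$, it is positive to the left of $\kappa$ and negative to the right, and $I_1(\kappa)>0$. The last fact gives $a_1>0$ and $b_2>0$.

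If $\theta$ is the maximizer in $I_2(1)$, then $\theta_1\le0\le\theta_2$ and
\[
\Phi_1(\theta_2,\theta_1)=\Phi_2(\theta)-(\mu_2-\mu_1)(e^{\theta_2}-e^{\theta_1})\le1 .
\]
Thus $I_1(1)\ge I_2(1)$ and $\kappa\ge1$.

The only possible point with $\theta_1>0=\theta_2$ and $\Phi_1(\theta)=1$ is $(\log(\lambda/\mu_1),0)$, where the gradient is $(\lambda-\mu_1,\mu_2)$. By the Kuhn--Tucker conditions, it is the maximizer if and only if $\kappa(\lambda-\mu_1)\ge\mu_2$. In the same way, $b_1=0$ would require $\kappa\mu_1\le\lambda-\mu_2$, which contradicts $\kappa\ge1$ and $\lambda<\mu$. When a sign constraint is inactive, the gradient is a positive multiple of $(1,\kappa)$. This proves (i)--(iii).

For (iv), put $t=\mu_1/\mu_2$ and $\theta=(b_2,\,tb_1+(1-t)b_2)$. Strict convexity of the exponential function gives $\Phi_1(\theta)<\Phi_2(b)=1$. By (ii), $a$ maximizes $\theta_1+\kappa\theta_2$ over the whole set $\{\Phi_1\le1\}$. Therefore
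\[
0>(\theta_1+\kappa\theta_2)-(b_1+\kappa b_2)=(b_2-b_1)(1-\kappa t),
\]
so $\kappa>\mu_2/\mu_1$. Together with $\kappa(\lambda-\mu_1)\le\mu_2$ this gives $\lambda<2\mu_1$.
\end{proof}

Since $a_1+\kappa a_2=b_1+\kappa b_2$, the function
\[
x(q):=(a-b)\cdot q=\alpha(\kappa q_1-q_2)
\]
is a signed distance to the line $q_2=\kappa q_1$. A unit step changes it by at most $d:=\alpha\kappa$. We put
\[
U_1(q):=e^{a\cdot q}D_1(q),\qquad U_2(q):=e^{b\cdot q}D_2(q).
\]

\emph{Walk $k$} is the random walk $Z_m$ on $\mathbb{Z}^2$ with transition operator $T_k$. \emph{Tilted walk $k$} is obtained by multiplying the probability of each step $z$ by $e^{-\theta\cdot z}$, with $\theta=a$ for $k=1$ and $\theta=b$ for $k=2$. A tilde refers to a tilted walk. Its mean step is $-\nabla\Phi_k(\theta)$. By Lemma~\ref{lem:slope}, $x(Z_m)$ is therefore a martingale for both tilted walks, with one exception: for tilted walk~1 in case III it has negative drift. Accordingly, we define $\omega_2(y)=y$, and $\omega_1(y)=y$ in cases I and II, $\omega_1(y)=1$ in case III.

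By \eqref{eq:phases}, $U_k$ is subharmonic on $\Q$ for tilted walk $k$, and harmonic where $\Gamma=0$. Walk~1 never increases $q_2$ and walk~2 never increases $q_1$. Hence each walk, tilted or not, moves from $q\in\Q$ to $\partial\Q$ in a time with an exponential tail and mean at most $C(1+|q|)$. This justifies optional stopping for functions of linear growth.

\begin{lemma}\label{lem:upper}
For $k=1,2$ we have $U_k(q)\le C(1+|q|)$ on $\Q\cup\partial\Q$.
\end{lemma}

\begin{proof}
Take $k=2$; the other case is symmetric. On $\partial\Q$, the function $D_2$ vanishes except at the points $(i,-1)$, where $e^{-b\cdot(i,-1)}\ge1$. This gives the bound on $\partial\Q$. For $q\in\Q$, let $\tau$ be the exit time of walk~2. Its first coordinate stays at most $q_1$, so Lemma~\ref{lem:D}(ii) gives
\[
D_2(q)\le\E D_2(Z_\tau)\le C(1+q_1)\,\E e^{-b\cdot Z_\tau}\le C(1+q_1)e^{-b\cdot q}.\qedhere
\]
\end{proof}

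\subsection{Compensation on a straight line}\label{sub:wave}

For each side of a line we take a positive solution of the corresponding linear equation. It leaves an error just across the line. If we convolve each solution with the error of the other one, the two errors become equal and cancel in \eqref{eq:D}.

\begin{lemma}[Exact solutions]\label{lem:wave}
There are continuous functions $f_1,f_2\ge0$ on $\mathbb{R}$ and a constant $s_0$ with the following properties.
\begin{enumerate}
\item The function $f_1$ is positive exactly on $(-\infty,0)$, and $f_2$ is positive exactly on $(0,\infty)$. As $y\to\infty$, $f_1(-y)\sim\omega_1(y)$ and $f_2(y)\sim\omega_2(y)$.
\item For every $s$, the function $f_k(x(q)-s)$ is subharmonic for tilted walk $k$, and harmonic where $|x(q)-s|\ge d$.
\item Let $A,B>0$, $s=\log(A/B)+s_0$ and $F(y):=f_2(y)-e^{-s_0-y}f_1(y)$. Then
\begin{equation}\label{eq:W}
W[A,B](q):=Be^{-b\cdot q}f_2(x(q)-s)-Ae^{-a\cdot q}f_1(x(q)-s)=Be^{-b\cdot q}F(x(q)-s)
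\end{equation}
satisfies \eqref{eq:D} on $\mathbb{Z}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_k$ be an increment of $x$ under tilted walk $k$, and put $\mathcal{L}_kV(y)=\E V(y+\xi_k)-V(y)$. For $y>0$, let $V_2(y)$ be $y$ minus the expected position at which the $\xi_2$-walk from $y$ first enters $(-\infty,0]$. Put $V_2(y)=0$ for $y\le0$. Since $\E\xi_2=0$, we have $y\le V_2(y)\le y+d$ and $\mathcal{L}_2V_2(y)=0$ for $y>0$. The only positive value of $\xi_2$ is $\alpha$. So the bounded function $J_2:=\mathcal{L}_2V_2$ is positive on $(-\alpha,0]$ and zero elsewhere.

In cases I and II define $V_1$ in the same way, with the half-lines interchanged. In case III let $V_1(y)$ be the probability that the $\xi_1$-walk from $y$ stays in $(-\infty,0)$ forever. In all cases $V_1$ is positive exactly on $(-\infty,0)$, and $V_1(-y)\sim\omega_1(y)$ as $y\to\infty$. The bounded function $J_1:=\mathcal{L}_1V_1$ is positive on $[0,d)$ and zero elsewhere.

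Now define
\[
F_1(y)=\int V_1(y-z)\,e^{z}J_2(z)\,\mathrm{d}z,\qquad F_2(y)=\int V_2(y-z)\,e^{-z}J_1(z)\,\mathrm{d}z .
\]
These functions are continuous. With $m_1=\int e^zJ_2(z)\,\mathrm{d}z$ and $m_2=\int e^{-z}J_1(z)\,\mathrm{d}z$, the functions $f_k=F_k/m_k$ satisfy (i). The substitution $z\mapsto y-z$ gives
\begin{equation}\label{eq:cancel}
\mathcal{L}_1F_1(y)=\int J_1(y-z)\,e^zJ_2(z)\,\mathrm{d}z=e^y\int J_2(y-z)\,e^{-z}J_1(z)\,\mathrm{d}z=e^y\mathcal{L}_2F_2(y).
\end{equation}
Both sides are nonnegative and vanish outside $(-\alpha,d)$, which proves (ii).

Put $s_0=\log(m_2/m_1)$. The positive and negative parts of \eqref{eq:W} are
\[
W_2=\frac{B}{m_2}e^{-b\cdot q}F_2(x-s),\qquad W_1=\frac{B}{m_2}e^{s-a\cdot q}F_1(x-s).
\]
Since $e^{-a\cdot q}=e^{-b\cdot q-x}$, identity \eqref{eq:cancel} says that $T_1W_1-W_1=T_2W_2-W_2$. This is \eqref{eq:D}.
\end{proof}

\subsection{Initial estimate}\label{sub:rough}

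\begin{lemma}\label{lem:rough}
There is a constant $K$ such that, for $q\in\Q$ with $|x(q)|\ge K\log(2+|q|)$, the value $D(q)$ is non-zero, it has the sign of $x(q)$, and $\Gamma(q)=0$.
\end{lemma}

\begin{proof}
Let $q_1=n$ be large and $K_0\log n\le x(q)<K_0\log n+\alpha$, with $K_0$ to be chosen. Run walk~2 from $q$ until the first time $\tau$ at which it leaves $\Q$ or has $x(Z_\tau)<x(q)$. By \eqref{eq:phases},
\begin{equation}\label{eq:dynkin}
D_2(q)=\E D_2(Z_\tau)-\E\sum_{m<\tau}\Gamma(Z_m).
\end{equation}
Lemma~\ref{lem:upper} gives $\Gamma(p)\le T_1D_1(p)\le C(1+|p|)e^{-b\cdot p-x(p)}$. Before time $\tau$ we have $|Z_m|\le Cn$ and $x(Z_m)\ge x(q)$. Moreover, $\E\sum_{m<\tau}e^{-b\cdot Z_m}=e^{-b\cdot q}\,\tilde\E\tau$. So the last term in \eqref{eq:dynkin} is at most $Cn^2e^{-b\cdot q-x(q)}$.

For the first term, let $p=(i,-1)$ with $i$ minimal such that $x(p)\ge x(q)$. Then $i=x(q)/(a_1-b_1)+O(1)$. There is an $m\le Cn$ of the same parity as $|p-q|$ for which $p-q$ is within $O(1)$ of $m$ times the mean step of tilted walk~2. The event $Z_m=p$ prescribes the number of steps of each of the three types, and these numbers are within $O(1)$ of their means. Stirling's formula gives $\tilde\Prob(Z_m=p)\ge c/m$.

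As $x(p)\ge x(q)$, each such path has a cyclic rearrangement of its steps along which $x\ge x(q)$ throughout: start at a minimum of the partial sums. The paths with this property thus have tilted probability at least $c/m^2$. Each of them leaves $\Q$ at a point with $x>0$, where $D_2\ge1$. Undoing the tilt multiplies the probability by
\[
e^{b\cdot(p-q)}\ge c\,e^{-b\cdot q-x(q)}\,e^{a_1x(q)/(a_1-b_1)} .
\]
We conclude that
\[
D_2(q)\ge e^{-b\cdot q-x(q)}\bigl(c\,n^{-2+K_0a_1/(a_1-b_1)}-Cn^2\bigr),
\]
which is positive for large $n$ if $K_0>4(a_1-b_1)/a_1$. By \eqref{eq:mono}, $D$ is then positive at all lower points of the same column.

For negative $x$ we interchange the coordinates, so that $q_2=n$, and use walk~1. The last term in \eqref{eq:dynkin} is now at most $Cn^2e^{-a\cdot q-|x(q)|}$. In cases I and II the first term is estimated as above, with $b_2/(b_2-a_2)$ in place of $a_1/(a_1-b_1)$. In case III, tilted walk~1 keeps $x\le x(q)$ forever with probability at least $c$. Since $a_2=0$, the first term is then at least $ce^{-a\cdot q}$, and $K_0>2$ suffices.

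For $K$ large, the condition of the lemma excludes any given finite set of states, so the statement on the sign follows. After enlarging $K$ once more, the four neighbors of $q$ have the same sign as $q$; for neighbors in $\partial\Q$ use Lemma~\ref{lem:D}(ii). Hence $\Gamma(q)=0$.
\end{proof}

\subsection{Behavior on either side of the curve}\label{sub:outer}

At distances much larger than $\log|q|$ from the line, the exact position of the switching curve no longer affects the leading order of $D$.

\begin{lemma}\label{lem:outer}
There are constants $A_*,B_*>0$ such that, as $q_1=n\to\infty$, uniformly for $\frac12n^{1/4}\le|x(q)|\le2n^{1/4}$,
\begin{enumerate}
\item $U_2(q)\sim B_*\,n^{-3/2}\,\omega_2(x(q))$ if $x(q)>0$;
\item $U_1(q)\sim A_*\,n^{\beta-3/2}\,\omega_1(|x(q)|)$ if $x(q)<0$.
\end{enumerate}
\end{lemma}

The proofs of (i) and (ii) are given in Appendices~\ref{app:A} and~\ref{app:B}. The mismatch $n^\beta$ between the two amplitudes is the source of the logarithmic term in \eqref{eq:result}.

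\subsection{Convergence}\label{sub:conv}

Throughout this subsection $n$ is large, and
\[
L:=n^{1/4},\qquad A_n:=A_*n^{\beta-3/2},\qquad B_n:=B_*n^{-3/2}.
\]
For $0\le R\le n^{7/8}$ we consider the box
\[
\Bx(R):=\{q\in\mathbb{Z}^2:\ |q_1-n|\le R,\ |x(q)|\le L+d\}\subset\Q .
\]
Given $y$ with $|y|\le L/2$, we divide each side of $y$ into three parts:
\[
\begin{array}{c|ccc}
&\text{inner layer}&\text{strip}&\text{outer layer}\\\hline
k=1&y\le x<y+d&-L\le x<y&-L-d\le x<-L\\
k=2&y-d<x\le y&y<x\le L&L<x\le L+d
\end{array}
\]

\begin{lemma}\label{lem:strip}
Fix $m>0$ and $k\in\{1,2\}$. Let $Y\ge-n^m$ be a function on $\Bx(R)$ that is superharmonic for tilted walk $k$ at the points of the strip in $\Bx(R-1)$. Suppose that $Y\ge0$ on the inner layer and $Y\ge Y_0\,\omega_k(L)$ on the outer layer, where $Y_0\ge n^{-m}$. If $n$ is large enough, depending only on $m$ and the rates, then $Y\ge cY_0$ at the points of the strip in $\Bx(R-L^3-1)$. Here $c>0$ depends only on the rates.
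\end{lemma}

\begin{proof}
From any point of the strip, the walk exits into the outer layer with probability at least $c/\omega_k(L)$. If $x(Z)$ is a martingale, this follows by taking one step outwards and applying optional stopping. In the remaining case it follows from the outward drift. In each block of $\lceil L^2\rceil$ steps the walk exits with probability at least $c$, so it stays in the strip for $\lfloor L^3\rfloor$ steps with probability at most $e^{-cL}$. During these steps it cannot leave $\Bx(R-1)$ in the $q_1$-direction. Optional stopping gives $Y\ge(c/\omega_k(L)-e^{-cL})Y_0\,\omega_k(L)-n^me^{-cL}$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:sandwich}
Let $0<\varepsilon<1/2$. For all large $n$,
\[
W[(1+\varepsilon)A_n,(1-\varepsilon)B_n]\le D\le W[(1-\varepsilon)A_n,(1+\varepsilon)B_n]\qquad\text{on }\Bx(0).
\]
\end{proposition}

\begin{proof}
We first prove the lower bound. Fix $B=(1-\varepsilon)B_n$, and put $A(s)=Be^{s-s_0}$ and $W_s=W[A(s),B]$. Define $s_{\min}=\beta\log n+O(1)$ by $A(s_{\min})=(1+\varepsilon)A_n$. Let $s_{\max}=K_1\log n$, where $K_1>2K+\beta$ is a large constant. For $s\in[s_{\min},s_{\max}]$ define
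\[
Y_1^s:=A(s)f_1(x-s)-U_1,\qquad Y_2^s:=U_2-Bf_2(x-s).
\]
The inequality $D\ge W_s$ is equivalent to $Y_1^s\ge0$ where $x<s$, and it follows from $Y_2^s>0$ where $x>s$. Both functions are at least $-Cn$ on $\Bx(n^{7/8})$. By Lemmas~\ref{lem:wave}(i) and~\ref{lem:outer}, uniformly in $s$,
\begin{equation}\label{eq:margin}
Y_1^s\ge\tfrac12\varepsilon A_n\,\omega_1(L)\quad\text{and}\quad Y_2^s\ge\tfrac12\varepsilon B_n\,\omega_2(L)
\end{equation}
on the outer layers for $k=1$ and $k=2$, respectively.

\emph{Initial step.} Let $s=s_{\max}$. We show that $D\ge W_s$ on $\Bx(n^{7/8}-L^3-1)$. Where $x<2K\log n$, we have $U_1\le Cn$ and $f_1(x-s)\ge c$, so $Y_1^s\ge0$ if $K_1$ is large enough. Where $x\ge2K\log n$, Lemma~\ref{lem:rough} gives $D>0$ and $\Gamma=0$. This settles the points with $x\le s$. It also shows that $Y_2^s$ is superharmonic for $x>s$. Since $Y_2^s\ge0$ for $x\le s$, Lemma~\ref{lem:strip} with $y=s$ settles the remaining points.

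\emph{Sliding step.} We claim that there is an $\eta>0$, depending only on $\varepsilon$ and the rates, with the following property. If $s_{\min}\le s'\le s\le s_{\max}$, $s-s'\le\eta$ and $D\ge W_s$ on $\Bx(R)$, then $D\ge W_{s'}$ on $\Bx(R-3L^3)$. The proof has three parts.

(a) On $\Bx(R)$ we have $D\ge W_s>0$ for $x>s$. Hence $\Gamma=0$ at the points of $\Bx(R-1)$ with $s+d<x\le L$. Lemma~\ref{lem:strip} applied to $Y_2^s$ with $y=s+d$ yields
\[
e^{b\cdot q}(D-W_s)(q)\ge c\,\varepsilon B_n\qquad\text{for }q\in\Bx(R-L^3-1),\ s+d<x(q)\le L .
\]

(b) Both $D$ and $W_s$ solve \eqref{eq:D}, whose right-hand side is nondecreasing in each of its four arguments. So $(D-W_s)(q)\ge\mu_2(D-W_s)(q-e_2)$ for $q\in\Bx(R-1)$ with $|x(q)|\le L$. Each step $-e_2$ increases $x$ by $\alpha$. A bounded number of such steps extends the bound in (a), with a smaller constant $c'$, to the band $|x-s|\le3d$. Choose $\eta<d$ such that $|F(z+t)-F(z)|\le c'\varepsilon$ for $|z|\le3d$ and $0\le t\le\eta$. By \eqref{eq:W}, $D\ge W_{s'}$ on this band in $\Bx(R-L^3-1)$.

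(c) The function $Y_2^{s'}$ is superharmonic for $s+2d<x\le L$, because $\Gamma=0$ there. The function $Y_1^{s'}$ is superharmonic for $-L\le x<s-2d$, because $f_1(x-s')$ is harmonic there and $U_1$ is subharmonic. By (b), both are nonnegative on their inner layers. Lemma~\ref{lem:strip} and \eqref{eq:margin} show that they are positive on their strips in $\Bx(R-2L^3-2)$. This proves the claim.

After $O(\log n)$ sliding steps we arrive at $s_{\min}$. The box has then lost $O(L^3\log n)=o(n^{7/8})$ of its length, which proves the lower bound.

The upper bound follows by interchanging the two sides. We fix $A=(1-\varepsilon)A_n$, put $W_s=W[A,Ae^{s_0-s}]$, and increase $s$ from $-K_1\log n$ until the second amplitude equals $(1+\varepsilon)B_n$. The comparison functions are $U_1-Af_1(x-s)$ and $Ae^{s_0-s}f_2(x-s)-U_2$, and they satisfy \eqref{eq:margin}. In (a) we apply Lemma~\ref{lem:strip} with $k=1$ to get $e^{a\cdot q}(W_s-D)\ge c\,\varepsilon A_n$. In (b) we use $(W_s-D)(q)\ge\mu_1(W_s-D)(q-e_1)$, which costs a bounded number of columns, and the continuity of $e^zF(z)$. The rest is unchanged.
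\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $0<\mu_1\le\mu_2$ and $0<\lambda<\mu_1+\mu_2$, and let $\kappa$, $\alpha$ and $\beta$ be given by \eqref{eq:I} and \eqref{eq:cases}. There is a constant $\gamma$ such that
\[
\psi(n):=\kappa n-\frac{\beta}{\alpha}\log n+\gamma
\]
has the following properties.
\begin{enumerate}
\item For every $\varepsilon>0$ and all large $n$, we have $D(n,j)>0$ if $0\le j\le\psi(n)-\varepsilon$, and $D(n,j)<0$ if $j\ge\psi(n)+\varepsilon$.
\item As $n\to\infty$, uniformly for bounded $j-\psi(n)$,
\[
D(n,j)=n^{-3/2}e^{-b_1n-b_2j}\Bigl(B_*F\bigl(\alpha(\psi(n)-j)\bigr)+o(1)\Bigr).
\]
\item A stationary policy is optimal if and only if it routes to queue~1 in every state with $D<0$ and to queue~2 in every state with $D>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\gamma=-(\log(A_*/B_*)+s_0)/\alpha$. For $q=(n,j)$ we then have
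\[
z:=x(q)-\log(A_n/B_n)-s_0=\alpha(\psi(n)-j).
\]
With $\varepsilon'=\log\frac{1+\varepsilon}{1-\varepsilon}$, Proposition~\ref{prop:sandwich} reads
\[
(1-\varepsilon)B_nF(z-\varepsilon')\le e^{b\cdot q}D(q)\le(1+\varepsilon)B_nF(z+\varepsilon'),\qquad q\in\Bx(0).
\]
The function $F$ is continuous and has the sign of its argument, and $\varepsilon$ is arbitrary. This proves (ii), and (i) on $\Bx(0)$. The monotonicity \eqref{eq:mono} extends (i) to the whole column.

The `if' part of (iii) is in Theorem~\ref{thm:hajek}. Conversely, take a stationary policy with finite average cost. The empty state can be reached from every state, so the chain has a stationary distribution $\nu$ with finite mean, supported on the class of the empty state. The increments of $h$ are $O(1+|q|)$. Truncating $h$ and using dominated convergence shows that their mean under $\nu$ is zero. By \eqref{eq:acoe}, the average cost is therefore
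\[
g+\lambda\sum_q\nu(q)\,|D(q)|\,\Prob(\text{the decision in }q\text{ does not attain the minimum}).
\]
So an optimal policy follows the sign of $D$ on the support of $\nu$. By Lemma~\ref{lem:rough}, successive arrivals to the empty system then make both queues arbitrarily long, after which departures can lead to any state. Hence the support of $\nu$ is $\Q$.
\end{proof}

\begin{corollary}
Let $\mu_1<\mu_2$. Then SED is not optimal for any $\lambda\in(0,\mu)$, whatever the tie-breaking rule. If $\lambda\ge2\mu_1$, then no policy that switches on a straight line is optimal.
\end{corollary}

\begin{proof}
In case I the slope $\kappa$ exceeds the slope of SED, by Lemma~\ref{lem:slope}(iv). In cases II and III, the difference between $\psi$ and any affine function is unbounded, and $\lambda\ge2\mu_1$ implies case III. In each situation the policy goes against the sign of $D$ in infinitely many states, so Theorem~\ref{thm:main}(iii) applies.
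\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the optimal switching curve for two non-identical exponential servers up to an error that vanishes for long queues. If the slow server can handle all arrivals by itself, the curve approaches a straight line that is steeper than that of SED. If the arrival rate is at least twice the rate of the slow server, the curve falls logarithmically below a straight line. Between these loads, the explicit criterion \eqref{eq:cases} decides which behavior occurs.

Our result says nothing about the decisions in a given finite set of states. The constant $\gamma$ depends on those decisions, and a formula for it, as well as a rate for the error in \eqref{eq:result}, would be of interest.

Equation \eqref{eq:D} has analogues for discounted and for unequal holding costs, and we expect that similar comparison arguments apply there. With three or more servers we know of no closed equation for a single cost difference, so a new idea seems to be needed.

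\appendix

\section{Proof of Lemma~\ref{lem:outer}(i)}\label{app:A}

We use two classical facts. For a non-degenerate centered random walk $\bar S$ with finite variance and $\bar S_0=0$,
\begin{equation}\label{eq:kozlov}
\Prob\Bigl(\min_{l\le k}\bar S_l\ge-y\Bigr)\le C(1+y)k^{-1/2},\qquad y\ge0,\ k\ge1,
\end{equation}
see \cite{Kozlov}. Next, let $S$ be an integer-valued random walk whose steps have span one, mean $\kappa$, variance $\sigma^2$ and a finite fourth moment. Put $\bar S_k=S_k-k\kappa$ and $\pi_k(v)=\Prob(\bar S_k=v)$. Then, uniformly in $v\in\mathbb{Z}-k\kappa$,
\begin{equation}\label{eq:edge}
\pi_k(v)=\frac{1}{\sigma\sqrt k}\,\varphi\Bigl(\frac{v}{\sigma\sqrt k}\Bigr)+\frac1k\,\chi\Bigl(\frac{v}{\sigma\sqrt k}\Bigr)+O(k^{-3/2}),
\end{equation}
where $\varphi$ is the standard normal density and $\chi(z)$ is a constant times $(z^3-3z)\varphi(z)$, see \cite[Chapter~VII]{Petrov}.

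A standard consequence, see e.g.\ \cite{AidekonShi}, is that
\begin{equation}\label{eq:ballot}
\Prob\Bigl(\min_{l\le k}\bar S_l\ge-y,\ \bar S_k=z-y\Bigr)\le C(1+y)(1+z)k^{-3/2},\qquad y,z\ge0 .
\end{equation}
Indeed, apply \eqref{eq:kozlov} to the first third of the path and to the reversed last third, and apply $\pi_k\le Ck^{-1/2}$ to the middle third.

The proof consists of four steps: (a) a representation of $U_2$; (b) a bound on its source terms; (c) the asymptotics, by subtracting a mirror image; and (d) positivity of the constant.

\medskip\noindent(a) Put $u(q)=x(q)/\alpha=\kappa q_1-q_2$. Let $U=U_2$ on $\Q$ and $U=0$ on the rest of $\mathbb{Z}^2$. By Lemma~\ref{lem:rough}, $U$ has finite support in each column. By \eqref{eq:phases},
\[
M:=U-\tilde T_2U=M'+M'' .
\]
Here $M'(p)=-e^{b\cdot p}\Gamma(p)$ on $\Q$ and $M'=0$ elsewhere, so $M'$ is supported on points with $|u(p)|\le C\log(2+p_1)$. The term $M''$ is supported on the points $(i,0)$ and $(i,-1)$ with $i\ge0$, and it is nonnegative on $\Q$. By Lemma~\ref{lem:D}(ii) it is $O((1+i)e^{b_1i})$, which decays exponentially since $b_1<0$.

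Tilted walk~2 steps to the left with probability $r:=\mu_1e^{b_1}$. Let $S_k$ be its total downward displacement up to the $k$-th step to the left. The steps of $S$ have exponential tails and span one, and they have mean $\kappa$ by Lemma~\ref{lem:slope}(ii). With $k=q_1-p_1+1\ge1$, the expected number of visits to $p$ from $q$ is $r^{-1}\Prob(S_k=q_2-p_2)$. Therefore
\begin{equation}\label{eq:rep}
rU(q)=\sum_{p:\,p_1\le q_1}M(p)\,\pi_k\bigl(u(p)-u(q)-\kappa\bigr),\qquad k=q_1-p_1+1 .
\end{equation}

\medskip\noindent(b) Let $n$ be large. By Lemma~\ref{lem:rough} there is an $H=O(\log n)$ such that $U=0$ at all points with first coordinate at most $n$ and $u<-H$. Start tilted walk~2 from a point $q$ with $q_1=n$ and $-H\le u(q)\le C\log n$. Stop it when it leaves $\Q$ or when $u<-H$. By subharmonicity,
\[
U(q)\le\sum_{i=0}^nU_2(i,-1)\,\tilde\Prob(\text{the walk is stopped at }(i,-1)).
\]
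Suppose that the walk is stopped at $(i,-1)$ and that its next step is to the left. With $k=n-i+1$ we then have $u(q)+\bar S_l\ge-H$ for $l\le k$, and $u(q)+\bar S_k=\kappa(i-1)+1$. So \eqref{eq:ballot} gives
\begin{equation}\label{eq:near}
U(q)\le C\sum_{i=0}^n(1+i)e^{b_1i}\,\frac{(i+\log n)\log n}{(n-i+1)^{3/2}}\le Cn^{-3/2}\log^2n .
\end{equation}
Since $|M'|\le\tilde T_2U_2$ on $\Q$, we obtain
\begin{equation}\label{eq:Mbound}
\sum_{p:\,p_1=n}|M(p)|\le Cn^{-3/2}\log^3n\qquad\text{and}\qquad\sum_p|M(p)|\,(1+|u(p)|)<\infty .
\end{equation}

\medskip\noindent(c) Let $q_1=n$, and let $u=u(q)>0$ be of order $n^{1/4}$. Choose a point $q^*$ in the same column with $u(q^*)=-u+t$, where $|t|\le1$. Then $U(q^*)=0$. Multiply \eqref{eq:rep} at $q^*$ by $\sqrt n$. By \eqref{eq:edge} and dominated convergence, the terms with $p_1\le n/2$ tend to $\varphi(0)\sigma^{-1}\sum_pM(p)$. By \eqref{eq:Mbound}, the other terms contribute $O(n^{-1/2}\log^3n)$. Hence
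\begin{equation}\label{eq:mass}
\sum_pM(p)=0 .
\end{equation}

Subtracting \eqref{eq:rep} at $q^*$ from \eqref{eq:rep} at $q$ gives $rU(q)=\sum_{p_1\le n}M(p)\Delta(p)$, where
\[
\Delta(p)=\pi_k(w-u)-\pi_k(w+u-t),\qquad w=u(p)-\kappa .
\]
Put $z_1=(w-u)/(\sigma\sqrt k)$ and $z_2=(w+u-t)/(\sigma\sqrt k)$. We use \eqref{eq:edge} and the mean value theorem for $\varphi$ as a function of $z^2$. For some $\zeta$ between $|z_1|$ and $|z_2|$,
\begin{equation}\label{eq:Delta}
\Delta(p)=\varphi(\zeta)\,\frac{(2u-t)(2w-t)}{2\sigma^3k^{3/2}}+\frac{\chi(z_1)-\chi(z_2)}{k}+O(k^{-3/2}).
\end{equation}
For $p_1\le n/2$ this is $O(u(1+|w|)n^{-3/2})$. For each fixed $p$,
\[
\frac{n^{3/2}}{u}\,\Delta(p)=\frac{2\varphi(0)}{\sigma^3}\,u(p)-\Bigl(\frac{\varphi(0)(2\kappa+t)}{\sigma^3}+\frac{2\chi'(0)}{\sigma}\Bigr)+o(1).
\]
The term in brackets is bounded and does not depend on $p$, so it drops out by \eqref{eq:mass}. Dominated convergence gives
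\[
\sum_{p_1\le n/2}M(p)\Delta(p)=u\,n^{-3/2}\Bigl(\frac{2\varphi(0)}{\sigma^3}\,\Lambda+o(1)\Bigr),\qquad\Lambda:=\sum_pM(p)u(p).
\]

For $p_1>n/2$, the contribution of $M''$ is exponentially small. On the support of $M'$ we have $|w|\le C\log n$, so \eqref{eq:Delta} gives
\[
|\Delta(p)|\le C(\log n)\,u\,k^{-3/2}e^{-cu^2/k}+C/k .
\]
The sum of the right-hand side over $k\le n$ is $O(\log n)$. By \eqref{eq:Mbound}, these terms contribute $O(n^{-3/2}\log^4n)=o(un^{-3/2})$. This proves the lemma with $B_*=2\varphi(0)\Lambda/(\alpha r\sigma^3)$, provided that $\Lambda>0$.

\medskip\noindent(d) Multiply \eqref{eq:rep} by $u(q)+\kappa$ and sum over column $n$. Since $\bar S$ is centered,
\begin{equation}\label{eq:moment}
r\sum_{q:\,q_1=n}(u(q)+\kappa)\,U(q)=\sum_{p_1\le n}M(p)u(p)\longrightarrow\Lambda .
\end{equation}
By \eqref{eq:near}, the negative terms on the left add up to $o(1)$.

On $\Omega=\{q\in\Q:x(q)\ge K\log(2+|q|)\}$ the function $U$ is positive and superharmonic. Let $G_\Omega$ be the Green function of tilted walk~2 killed on leaving $\Omega$. For fixed $p\in\Omega$, stopping at $p$ gives
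\[
U(q)\ge U(p)\,G_\Omega(q,p)/G_\Omega(p,p),\qquad q\in\Omega .
\]
Let $\hat Z$ be the walk from $p$ whose steps are those of tilted walk~2 with the sign reversed. Let $\tau$ be its exit time from $\Omega$, and let $\tau_n$ be the time at which it enters column $n+1$, where $n\ge p_1$. Then $G_\Omega(q,p)$ is the expected number of visits of $\hat Z$ to $q$ before $\tau$, and $u(\hat Z)$ is a martingale. Hence
\begin{equation}\label{eq:lower}
r\sum_{q:\,q_1=n}(u(q)+\kappa)\,G_\Omega(q,p)=\E[u(\hat Z_{\tau_n});\,\tau_n\le\tau]\ge u(p)-\E\bigl[u(\hat Z_\tau)^+\bigr].
\end{equation}

Take $p=(i,\lfloor\kappa i/2\rfloor)$ with $i$ large. By \eqref{eq:kozlov}, $\Prob(\tau>m)\le Ci\,m^{-1/2}$, so $\E\log(1+\tau)\le C\log i$. If $\hat Z_\tau\in\Q$, then $u(\hat Z_\tau)\le C\log(i+\tau)$. Otherwise the second coordinate of $\hat Z_\tau$ is $-1$. This coordinate has positive drift, so it equals $-1$ at time $m$ with probability at most $Ce^{-c(i+m)}$, and at that time $u\le C(i+m)$. Thus $\E[u(\hat Z_\tau)^+]=O(\log i)$, whereas $u(p)\ge\kappa i/2$. For $i$ large and fixed, the right-hand side of \eqref{eq:lower} is a positive constant. By \eqref{eq:moment}, $\Lambda>0$. \qed

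\section{Proof of Lemma~\ref{lem:outer}(ii)}\label{app:B}

In case I we have $a_2<0$, and $\nabla\Phi_1(a)$ is a positive multiple of $(1,\kappa)$. The corresponding properties of $b$ are the only ones specific to $U_2$ that were used in Appendix~\ref{app:A}. So that proof applies with the coordinates interchanged. It gives $U_1(q)\sim C|x(q)|q_2^{-3/2}$ with $C>0$, and $q_2\sim\kappa n$.

In cases II and III, tilted walk~1 takes the steps $e_1$, $-e_1$ and $-e_2$ with probabilities $\mu_1$, $\lambda$ and $\mu_2$. The function
\[
\ell(q):=q_2-\frac{\mu_2}{\lambda-\mu_1}\,q_1
\]
is harmonic for this walk. Put $A_0=\mu_1/(\lambda(\mu-\lambda))$. By Lemma~\ref{lem:D}(iii), for each $\varepsilon>0$ there is a $C_\varepsilon$ such that
\begin{equation}\label{eq:axis}
|U_1-A_0\ell|\le\varepsilon\ell+C_\varepsilon\qquad\text{at the points }(-1,j),\ j\ge0 .
\end{equation}

Let $q$ be as in the lemma, so that $q_2\le2\kappa n$. By Lemma~\ref{lem:rough} there is an $H$ of order $\log n$ such that, at all points of $\Q$ with second coordinate at most $2\kappa n$, we have $\Gamma=0$ if $x\le-H$ and $U_1=0$ if $x\ge H$. Run the walk from $q$ until the first time $\tau$ at which it leaves $\Q$ or has $x>-H$. Then
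\begin{equation}\label{eq:stop}
U_1(q)-A_0\ell(q)=\tilde\E\bigl[U_1(Z_\tau)-A_0\ell(Z_\tau)\bigr],\qquad\ell(q)=\tilde\E\,\ell(Z_\tau).
\end{equation}
The point $Z_\tau$ is either of the form $(-1,j)$, or it lies in $\Q$ and satisfies $-H<x\le-H+d$.

In case III, $x$ has negative drift. The second alternative therefore has probability at most $e^{-cn^{1/4}}$, and on it $U_1$ and $\ell$ are $O(n)$. By \eqref{eq:axis} and \eqref{eq:stop},
\[
U_1(q)\sim A_0\ell(q)\sim A_0\Bigl(\kappa-\frac{\mu_2}{\lambda-\mu_1}\Bigr)n .
\]
The constant is positive by \eqref{eq:cases}. This is the claim with $\beta=5/2$.

In case II we have $\ell=-x/\alpha$, so $\ell(Z_\tau)>0$. We show that $U_1=O(\log n)$ on the second alternative. From such a point, continue the walk until it leaves $\Q$ or has $x\ge H$. At the new stopping point $U_1\le C(\ell+(H+d)/\alpha)$, because $U_1\le C\ell$ at the points $(-1,j)$ and $U_1=0$ at the others. As $U_1$ is subharmonic and $\ell$ is harmonic, the same inequality holds at the point from which we continued. Now \eqref{eq:axis} and \eqref{eq:stop} give
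\[
|U_1(q)-A_0\ell(q)|\le\varepsilon\ell(q)+C_\varepsilon+C\log n .
\]
Since $\ell(q)$ is of order $n^{1/4}$, we conclude that $U_1(q)\sim A_0|x(q)|/\alpha$. This is the claim with $\beta=3/2$. \qed

\end{document}
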